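\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cu}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\homo}{H_1(\cu,\Z)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Computing the period lattice of a superelliptic curve\\
with the trapezoidal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
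\maketitle

\section{Introduction}

Integrating a basis of holomorphic differentials over all cycles of a complex
curve of genus $g$ produces a lattice in $\C^g$, the period lattice. The
quotient is the Jacobian of the curve. Arithmetic information, such as the
endomorphisms of the Jacobian, can be recovered from very accurate values of
the periods, and so one wants to know what these values cost in terms of both
the genus and the accuracy.

\subsection{Existing algorithms}

For curves $y^m=f(x)$ with $f$ separable of degree $n$, Molin and Neurohr
\cite[Theorem 1.1]{MN} obtain a basis of the period lattice to precision $D$ in
\begin{equation}\label{eq:MN}
  O\bigl(n(g+\log D)(g+D)^2\log^{2+\varepsilon}(g+D)\bigr)
\end{equation}
binary operations. The implied constant depends on the configuration of the
roots of $f$ \cite[\S\S 8.2--8.3]{MN}. They integrate along the edges of a tree
joining the roots. The integrands are singular at the ends of each edge, which
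they handle by double-exponential integration, or by Gauss--Chebyshev
integration if $m=2$.

For arbitrary plane curves there are algorithms by Deconinck and van Hoeij
\cite{DvH}, Neurohr \cite{Neurohr}, and Bruin, Sijsling and Zotine \cite{BSZ}.
Bruin, Disney-Hogg and Gao \cite{BDG} certify Gauss--Legendre integration in
that setting. For a fixed curve, methods based on differential equations are
quasi-linear in $D$ \cite{vdH,LPV}. We know of no shorter derivation of
\eqref{eq:MN}, with its dependence on $g$, from these more general methods.

\subsection{Main result}

We give a short proof of \eqref{eq:MN}, in a slightly stronger form.
Precision $D$ means absolute error at most $2^{-D}$. As in \cite{MN}, the roots
of $f$ are available to any precision (see Remark \ref{rmk:roots} for input by
coefficients), and $\varepsilon>0$ is such that $p$-bit numbers can be
multiplied in $O(p\log^{1+\varepsilon}p)$ binary operations.

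\begin{thm}\label{thm:main}
Let $m\ge2$, let $f\in\C[x]$ be separable of degree $n\ge3$, and let $g$ be the
genus of the curve $y^m=f(x)$. A basis of its period lattice can be computed to
precision $D$ in
\[
  O\bigl(ng\,(g+D)^2\log^{2+\varepsilon}(g+D)\bigr)
\]
binary operations. The implied constant depends only on the configuration of
the roots of $f$.
\end{thm}

More precisely, once a tree joining the roots is chosen, the constant depends
only on the number $K$ of \eqref{eq:K}, and not otherwise on $f$, $m$ or $n$.
There is no condition on $\delta=\gcd(m,n)$.

We keep the framework of \cite{MN}: a spanning tree, one cycle for each edge,
and the automorphism $y\mapsto e^{2\pi i/m}y$ to obtain the other cycles. Two
observations shorten the rest.
\begin{itemize}
\item \emph{Each cycle has an explicit analytic parametrization that avoids the
  branch points.} If the edge is $[-1,1]$, it is $x=\cosh(it+\eta\cos t)$, and
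  $y$ is given along the whole loop by principal logarithms. A period is then
  the integral of an analytic periodic function, so an average over equally
  spaced points converges geometrically. This replaces both integration schemes
  of \cite[\S 6]{MN} and their error analysis.
\item \emph{A homology basis can be written down directly.} The generating set
  of \cite{MN} has $\delta-1$ elements too many, and it suffices to drop them
  at a leaf of the tree. For $1<\delta<m$, a basis is reached in
  \cite[\S\S 4.4, 5]{MN} through intersection numbers and symplectic reduction.
  We need neither. We also avoid the resulting base change, whose cost estimate
  \cite[Theorem 8.2]{MN} exceeds \eqref{eq:MN} for large $m$.
\end{itemize}

The underlying ideas are classical. Our loop is a figure eight, of the kind used
by Hankel for Bessel functions and drawn in \cite[\S 3.3]{MN}. Ogata and
Hirayama \cite{OH} treat endpoint singularities by the trapezoidal rule on a
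closed contour, with a different integrand; see \cite{TW} for the rule itself.
Reading homology from a lifted graph is standard \cite{TT}, and the action of
the deck group on the homology of these curves is studied in \cite{McM,Ven}.
What we add is the particular parametrization and the choice of basis. No result
of \cite{MN} is used. Besides textbook facts on Riemann surfaces, the proof
quotes only the cost of evaluating $\exp$ and $\log$.

\subsection{Structure of the paper}

Section \ref{sec:curves} gives bases of cycles and of differentials. Section
\ref{sec:strategy} writes the periods as integrals of periodic functions, which
Section \ref{sec:integration} replaces by finite sums. Section \ref{sec:comp}
bounds the rounding errors and counts operations. Section \ref{sec:outlook}
notes the limits of the method.

\section{Superelliptic curves}\label{sec:curves}

\subsection{Definition \& properties}

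After rescaling $y$, let $\cu$ be the compact Riemann surface of
\[
  y^m=f(x)=\prod_{k=1}^n(x-x_k).
\]
Put $\zeta=e^{2\pi i/m}$ and $\sigma(x,y)=(x,\zeta y)$. The map
$x\colon\cu\to\P^1$ is a cyclic covering of degree $m$, with group generated by
$\sigma$. It has one point over each $x_k$, it has $\delta$ points over
$\infty$, and it is unramified elsewhere. A counterclockwise turn around one
root multiplies $y$ by $\zeta$. By Riemann--Hurwitz,
\begin{equation}\label{eq:genus}
  2g=(m-1)(n-1)-(\delta-1).
\end{equation}
In particular $2g\ge(m-1)(n-2)\ge mn/6$, so $m$ and $n$ are $O(g)$.

\subsection{Cycles and homology}

Fix any tree $T\subset\C$ whose vertices are the roots and whose edges are
segments meeting only at common endpoints. For instance, order the roots by a
real linear form that separates them and join consecutive ones. Fix also an edge
$e_0$ that ends at a leaf. For each edge $e$, choose any orientation and any
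lift $\tilde e$ to $\cu$. All lifts of $e$ have the same endpoints, so
\[
  \gamma_e=\tilde e-\sigma\tilde e
\]
is a cycle. Following \cite{MN}, we call it an \emph{elementary cycle}.

\begin{thm}\label{thm:basis}
For every such choice, a basis of $\homo$ is given by
\[
  \Gamma=\{\sigma^l\gamma_e \mid e\ne e_0,\ 0\le l<m-1\}
  \cup\{\sigma^l\gamma_{e_0}\mid 0\le l<m-\delta\}.
\]
\end{thm}

\begin{proof}
Let $G\subset\cu$ be the graph lying over $T$. The set $\P^1\setminus T$ is an
open disc whose only possible branch point is $\infty$. Its preimage therefore
consists of $\delta$ discs, each of degree $m/\delta$ over it. They are the
faces of a cell decomposition of $\cu$ with $1$-skeleton $G$, so every homology
class comes from a cycle of $G$.

Write a cycle of $G$ as $\sum_e p_e(\sigma)\tilde e$ with $p_e\in\Z[z]$ of degree
less than $m$. Its projection $\sum_e p_e(1)e$ is a cycle of a tree, hence zero.
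Thus $1-z$ divides each $p_e$, and $p_e(\sigma)\tilde e$ is an integer
combination of the $\sigma^l\gamma_e$ with $0\le l<m-1$. Let $A\subset\homo$
consist of the classes of cycles of $G$ that use no lift of $e_0$. Then $A$ is
stable under $\sigma$, it is generated by the first part of $\Gamma$, and
\[
  \homo=A+\Z[\sigma]\gamma_{e_0}.
\]

Now follow the boundary of a face. It lies over $m/\delta$ counterclockwise
turns around $T$. Start so that each turn goes out along $e_0$, around the leaf,
back along $e_0$, and then around the rest of $T$. Passing around the leaf
multiplies $y$ by $\zeta$. So the first turn lifts to a chain
$\pm\sigma^l\gamma_{e_0}+R$ for some $l$, where $R$ uses no lift of $e_0$. A whole
turn encircles all $n$ roots, so each lifted turn is the image of the previous
one under $\sigma^n$. As $\sigma^n$ and $\sigma^\delta$ generate the same group,
of order $m/\delta$, the boundary is
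\[
  q(\sigma)\bigl(\pm\sigma^l\gamma_{e_0}+R\bigr),\qquad
  q(z)=1+z^\delta+\dots+z^{m-\delta}.
\]
This is a null-homologous cycle. Hence $q(\sigma)R$ is a cycle and
$q(\sigma)\gamma_{e_0}\in A$. Division by the monic polynomial $q$ now shows that
$\Gamma$ generates $\homo\cong\Z^{2g}$. It has $(n-2)(m-1)+m-\delta=2g$ members,
so it is a basis.
\end{proof}

\subsection{Differential forms}

We use the familiar basis of \cite{Towse} and \cite[\S 3.4]{MN}.

\begin{prop}\label{prop:forms}
The holomorphic differentials on $\cu$ have the basis
\[
  \W=\{\omega_{s,j}=x^{s-1}y^{-j}\,\dd x \mid 0<s<n,\ 0<j<m,\ ms<nj\}.
\]
\end{prop}

\begin{proof}
Poles can only lie over the roots or over $\infty$. Over a root, $y$ is a local
coordinate and $\omega_{s,j}$ has order at least $m-1-j\ge0$. Over $\infty$, the
functions $x$ and $y$ have poles of orders $m/\delta$ and $n/\delta$, so the order
is $(nj-ms)/\delta-1\ge0$. The forms are independent because $y$ has degree $m$
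over $\C(x)$. Among the $(m-1)(n-1)$ pairs with $0<s<n$ and $0<j<m$, exactly
$\delta-1$ satisfy $nj=ms$, and $(s,j)\mapsto(n-s,m-j)$ reverses the sign of
$nj-ms$. So $\#\W=g$ by \eqref{eq:genus}.
\end{proof}

\section{Strategy for the period matrix}\label{sec:strategy}

By Theorem \ref{thm:basis} and Proposition \ref{prop:forms}, the columns of the
$g\times2g$ matrix $\Omega=(\int_\gamma\omega)_{\omega\in\W,\gamma\in\Gamma}$ are a
basis of the period lattice. Its entries are
\begin{equation}\label{eq:shift}
  \int_{\sigma^l\gamma_e}\omega_{s,j}=\zeta^{-jl}\int_{\gamma_e}\omega_{s,j}.
\end{equation}
So we need $g$ integrals for each of the $n-1$ edges. Since the lifts
$\tilde e$ are arbitrary, branches of $y$ on different edges never have to be
compared.

\subsection{Configuration of the branch points}

Fix an integer $K\ge2$ such that all roots have modulus at most $K$ and every
edge $[a,b]$ of $T$ satisfies
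\begin{equation}\label{eq:K}
  \dist(x_k,[a,b])\ge\frac{\abs{b-a}}K\quad(x_k\ne a,b),
  \qquad
  \abs{f\Bigl(\frac{a+b}2\Bigr)}\ge K^{-n}.
\end{equation}
Every large enough $K$ will do. The first inequality keeps the other roots away
from an edge, and the remaining conditions limit the size of the integrands.
These are also the features that enter the constants in
\cite[\S\S 8.2--8.3]{MN}. For example, $K=2$ works for all the polynomials
$x^n-1$, with $T$ running along the regular polygon.

Both $T$ and $K$ can be found from approximate roots, at a cost independent of
$m$ and $D$. \emph{From now on, implied constants are effective and depend only
on $K$.}

\subsection{Periods of elementary cycles}

Fix an edge $e=[a,b]$ and put
\[
  c=\frac{a+b}2,\qquad h=\frac{b-a}2,\qquad \eta=\frac1{2K}\le\frac14 .
\]
The $n-2$ roots other than $a,b$ give points $u_k=(x_k-c)/h$ at distance at
least $4\eta$ from $[-1,1]$. Comparing zeros and values at $u=0$, we find
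\begin{equation}\label{eq:factor}
  f(c+hu)=-f(c)\,(u^2-1)\prod_k\Bigl(1-\frac u{u_k}\Bigr).
\end{equation}
Let $\lambda$ be a logarithm of $-f(c)$ with $\abs{\Im\lambda}\le2\pi$, and let
$\Log$ be the principal logarithm, with cut $(-\infty,0]$. Define the following
functions of $t$:
\begin{equation}\label{eq:loop}
\begin{aligned}
  w&=it+\eta\cos t, &\qquad
  L&=\lambda+2\Log(\sinh w)+\sum_k\Log\Bigl(1-\frac{\cosh w}{u_k}\Bigr),\\
  x&=c+h\cosh w, & y&=e^{L/m}.
\end{aligned}
\end{equation}
Then $y^m=f(x)$ by \eqref{eq:factor}. The point of this choice of $w$ is that no
cut is ever crossed.

\begin{lemma}\label{lem:cut}
On the strip $S=\{\abs{\Im t}\le\eta/4\}$, the numbers $\sinh w$ and
$1-(\cosh w)/u_k$ have modulus at most $1/\eta$ and distance at least $\eta/2$
from the cut.
\end{lemma}

\begin{proof}
On $S$ we have $\abs{\cos t},\abs{\sin t}\le\cosh\frac1{16}\le\frac54$. Hence
\begin{equation}\label{eq:crude}
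  \abs{\Re w}\le\tfrac32\eta,\qquad \abs{w'}\le\tfrac32,\qquad
  \abs{\cosh w},\abs{\sinh w}\le\cosh(\Re w)\le\tfrac43 .
\end{equation}
For real $t$,
\begin{equation}\label{eq:key}
  \Re\sinh w=\cos t\,\sinh(\eta\cos t)\ge0,\qquad
  \abs{\sinh w}^2=\sinh^2(\eta\cos t)+\sin^2t\ge\eta^2,
\end{equation}
so $\sinh w$ is at distance at least $\eta$ from the cut. Its derivative in $t$
is bounded by $2$ on $S$, so the distance remains at least $\eta/2$ there.

By \eqref{eq:crude}, $\cosh w$ is within $2\eta$ of $\cosh(i\Im w)\in[-1,1]$.
It thus lies in the set $U=\{u\mid\dist(u,[-1,1])\le2\eta\}$, which is convex,
contains $0$, and lies in the disc $\abs u\le\frac32$. Let $u\in U$, and let
$1-\rho$ with $\rho\ge1$ be a point of the cut. Then $u/\rho\in U$, so
$d=\abs{u_k-u/\rho}\ge2\eta$ and
\[
  \abs{\Bigl(1-\frac u{u_k}\Bigr)-(1-\rho)}=\frac{\rho d}{\abs{u_k}}
  \ge\frac d{d+3/2}\ge\eta .
\]
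Finally $\abs{1-u/u_k}\le1+3/(8\eta)\le1/\eta$.
\end{proof}

\begin{thm}\label{thm:periods}
There is a lift $\tilde e$ such that, for all $\omega_{s,j}\in\W$,
\[
  \int_{\gamma_e}\omega_{s,j}=\int_{-\pi}^{\pi}F_{s,j}(t)\,\dd t,
  \qquad F_{s,j}=h\,x^{s-1}e^{-jL/m}\,w'\sinh w .
\]
The function $F_{s,j}$ is $2\pi$-periodic, holomorphic, and bounded by $e^{O(n)}$
on $S$.
\end{thm}

\begin{proof}
Periodicity follows from $w(t+2\pi)=w(t)+2\pi i$. By Lemma \ref{lem:cut}, each
$\Log$ in \eqref{eq:loop} is holomorphic and $O(1)$ on $S$. Since
$K^{-n}\le\abs{f(c)}\le(2K)^n$, we get $L=O(n)$. The bound follows from
\eqref{eq:crude}, $\abs x\le3K$, $s<n$ and $j<m$.

The form $F_{s,j}\,\dd t$ is the pullback of $\omega_{s,j}$ by the loop
$t\mapsto(x,y)$, $t\in[-\pi,\pi]$. To identify this loop, write with principal
powers
\[
  y=(\sinh w)^{2/m}\,Y(\cosh w),\qquad
  Y(u)=e^{\lambda/m}\prod_k(1-u/u_k)^{1/m},
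\]
and replace $w$ by $it+\theta\cos t$, with $\theta$ decreasing from $\eta$ to $0$.
Then $\cosh w$ stays in $U$, where $Y$ is continuous. As in \eqref{eq:key},
$\sinh w$ stays in the closed right half-plane, where $z^{2/m}$ is continuous,
including at $0$. So this is a homotopy of loops on $\cu$. At $\theta=0$,
\[
  x=c+h\cos t,\qquad y=e^{\pm\pi i/m}\abs{\sin t}^{2/m}\,Y(\cos t),
\]
the sign being that of $t$. For $t\le0$ this path goes from $a$ to $b$ along a
lift $\tilde e$, and for $t\ge0$ it returns along $\sigma\tilde e$.
\end{proof}

\section{Numerical integration}\label{sec:integration}

All we need is the classical estimate for the trapezoidal rule \cite[\S 3]{TW}.

\begin{lemma}\label{lem:trap}
Let $F$ be $2\pi$-periodic, holomorphic, and bounded by $B$ on the strip
$\abs{\Im t}\le r$, where $r>0$. Then for all $N\ge1$,
\[
  \abs{\int_{-\pi}^\pi F(t)\,\dd t
   -\frac{2\pi}N\sum_{\nu=1}^{N}F\Bigl(\frac{2\pi\nu}N\Bigr)}
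  \le\frac{4\pi B}{e^{rN}-1}.
\]
\end{lemma}

\begin{proof}
Write $F(t)=\sum_{k\in\Z}a_ke^{ikt}$. Moving the integral that defines $a_k$ to a
side of the strip gives $\abs{a_k}\le Be^{-r\abs k}$. The integral in the
statement is $2\pi a_0$, and the term subtracted from it is
$2\pi\sum_{N\mid k}a_k$. Sum the two geometric series.
\end{proof}

Take $r=\eta/4$ and $B=e^{O(n)}$. By \eqref{eq:shift} and Theorem
\ref{thm:periods}, there is $N=O(n+D)$ such that each entry of $\Omega$ is within
$2^{-D-1}$ of the corresponding sum
\begin{equation}\label{eq:sum}
  \zeta^{-jl}\cdot\frac{2\pi}N\sum_{\nu=1}^{N}F_{s,j}\Bigl(\frac{2\pi\nu}N\Bigr).
\end{equation}
The algorithm is to evaluate these sums.

\section{Computational aspects}\label{sec:comp}

Put $P=g+D$, so that $m$, $n$ and $N$ are $O(P)$. We compute in fixed point with
$p$ bits after the point. For complex arguments and results of $O(p)$ bits, the
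arithmetic operations, $\exp$, $\Log$ and the constant $\pi$ can be evaluated
with error $2^{-p}$ in $O(p\log^{2+\varepsilon}p)$ binary operations
\cite[Chapter 4]{BZ}. We call these \emph{elementary operations}.

\subsection{Precision issues}

\begin{lemma}\label{lem:prec}
Some $p=O(P)$ suffices to evaluate \eqref{eq:sum} with error at most $2^{-D-1}$,
and all numbers that occur have $O(P)$ bits.
\end{lemma}

\begin{proof}
The formulas above lead from the roots to \eqref{eq:sum} in a bounded number of
successive stages. In one stage, each new value is
\begin{itemize}
\item a sum of $O(P)$ terms, or a product or quotient of two numbers, or
\item a product of at most $n$ factors of modulus at most $3K$, namely $f(c)$ or
  $x^{s-1}$, or
\item an exponential or a logarithm.
\end{itemize}
By the bounds of Section \ref{sec:strategy}, all exact values have modulus at
most $2^{O(P)}$. We divide only by positive integers and, to form
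$1/u_k=h/(x_k-c)$, by numbers of modulus
$\abs{x_k-c}\ge\abs{f(c)}(2K)^{1-n}\ge2^{-O(n)}$. For $\lambda$, approximate $f(c)$
within $K^{-n}/4$. Take $\lambda=\Log(-f(c))$ if the approximation has negative
real part, and $\lambda=\pi i+\Log f(c)$ otherwise. This choice and Lemma
\ref{lem:cut} keep every argument of $\Log$ at distance at least $2^{-O(n)}$
from the cut.

Hence there is $\kappa=O(1)$ such that each stage turns errors of size at most
$\tau$, where $2^{-p}\le\tau\le2^{-\kappa P}$, into errors of size at most
$2^{\kappa P}\tau$, rounding included. As the number of stages is bounded, the
final error is at most $2^{O(P)-p}$ when $p$ is a large enough multiple of $P$.
\end{proof}

\subsection{Complexity analysis}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an edge and a point $t=2\pi\nu/N$. We obtain $w$, $L$, $hw'\sinh w$ and all
the powers $x^{s-1}$ in $O(n)$ elementary operations, and all the $e^{-jL/m}$ in
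$O(m)$ more. So the $g$ values $F_{s,j}(t)$ take $O(g)$ elementary operations
together. There are $n-1$ edges and $N$ points, and the factors $\zeta^{-jl}$
take $O(g^2)$ further operations. The total is
\[
  O(nNg+g^2)=O(ngP)
\]
elementary operations. By Lemma \ref{lem:prec}, each costs
$O(P\log^{2+\varepsilon}P)$ binary operations, and the result is $\Omega$ to
precision $D$.
\end{proof}

\begin{rmk}\label{rmk:roots}
The bound also holds if $f$ is given by its coefficients. By Pan \cite{Pan}, if
a monic polynomial of degree $n$ has all its roots in the unit disc, they can be
found to $p\ge n$ bits in $n^2p\log^{O(1)}p$ binary operations. Applied to
$K^{-n}f(Kx)$ with $p=O(P)$, this costs $O(ngP^2)$.
\end{rmk}

\section{Outlook}\label{sec:outlook}

The basis $\Gamma$ is in general not symplectic. Neither Theorem \ref{thm:main}
nor \cite[Theorem 1.1]{MN} asks for this, but a period matrix in the Siegel
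upper half-space would still require intersection numbers.

For every $m$ we use $O(n+D)$ points per edge, whereas double-exponential
integration uses on the order of $D\log D$. On the other hand, our strip has
width proportional to $1/K$, so the constant is poor when roots cluster. We have
not implemented the method and make no claim about its speed in practice.

\end{document}
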